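\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title{Lattice points in smooth convex bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the lattice point discrepancy of a smooth convex body of revolution in $\R^3$, dilated by $R$, is $O(R^{34/25+\epsilon})$. The best exponent known was $11/8$, and it required conditions on the generatrix that are not needed here. We also obtain the optimal exponent $2$ for bodies in $\R^4$ with two rotational symmetries.
\end{abstract}
\maketitle

\section{Introduction}

Let $\B\subset\R^d$ be a \emph{smooth convex body}, that is, a compact convex set with nonempty interior whose boundary is $C^\infty$ and has positive Gaussian curvature everywhere. We are interested in its lattice point discrepancy
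\[
\mathcal{E}(R,\vec v)=\#\big(\Z^d\cap(R\B+\vec v)\big)-|\B|R^d,
\qquad R\ge 2,\quad \vec v\in\R^d .
\]
In dimension three it is conjectured that $\mathcal{E}(R,\vec 0)=O(R^{1+\epsilon})$. Hlawka \cite{hlawka} obtained the exponent $3/2$ for every $\B$. After several refinements (see the survey \cite{IKKN}), Guo \cite{guo} lowered it to $231/158=1.462\dots$ Much more is known for the ball. Chen \cite{chen} and Vinogradov \cite{vino} reached $4/3$ with exponential sums, and the connection with class numbers has since led to $29/22$ \cite{ChIw}, $21/16$ \cite{HB} and $55/42$ \cite{BeKe}. The last paper also has a further improvement based on a recently announced zero-free half-plane for Dirichlet $L$-functions.

Bodies of revolution occupy an intermediate position. Suppose that $\B\subset\R^3$ is invariant under the rotations about the $z$-axis, and write the upper and lower parts of its boundary as $z=p_1(r)$ and $z=p_2(r)$, with $r=\sqrt{x^2+y^2}$. In 1998 Chamizo \cite{revo} proved the exponent $11/8$, provided that $p_i'''(r)/r$ does not vanish. Chamizo and Pastor \cite{ChPa} weakened this hypothesis to the requirement that the zeros of $p_i'''$ have finite order, which covers the analytic bodies. It remained open whether any such condition is necessary, and whether $11/8$ can be lowered. We answer both questions.

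\begin{theorem}\label{main}
Let $\B\subset\R^3$ be a smooth convex body invariant under the rotations about the $z$-axis. Then, uniformly in $\vec v\in\R^3$,
\[
\mathcal{E}(R,\vec v)=O\big(R^{34/25+\epsilon}\big)
\qquad\text{for every}\quad\epsilon>0.
\]
\end{theorem}

Note that $34/25=1.36$ while $11/8=1.375$. To our knowledge the bound is new even for irrational ellipsoids of revolution (cf.\ \cite{KrNo}). We do not reach $4/3$, the limit imposed by the diagonal terms.

The proof starts as in \cite{ChIw} and \cite{revo}. The two horizontal frequencies are merged into one variable $m=k_1^2+k_2^2$, and Cauchy's inequality removes the number of representations. The exponent $11/8$ results from estimating the sum over $m$ alone. We transform this sum by the $B$-process and then find cancellation in the vertical frequency with the third derivative test.

The difficulty is that the relevant third derivative need not be large. Its leading term is a Schwarzian derivative, which may vanish identically. The main new observation (Proposition~\ref{phase}) is that the next term cannot vanish at the same time, unless the surface is a paraboloid. Near a paraboloid the phase is almost linear in $m$, and one has to count resonances. There we combine the divisor argument of \cite{ChPa} with a count of lattice points close to a curve.

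\

In \S2 we pass to an exponential sum, and in \S3 we study its phase. The sum is estimated in \S4, and Theorem~\ref{main} is deduced in \S5. In \S6 we treat other axes of rotation and a four-dimensional analogue.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The value of $\epsilon>0$ may change from line to line. Implied constants may depend on $\epsilon$ and $\B$. Since all the bounds are uniform in $\vec v$, we may and do assume that the origin is an interior point of $\B$.

\section{Smoothing and Poisson summation}

Let $g(\xi)=\max_{\vec x\in\B}\vec x\cdot\xi$ be the support function of $\B$, and denote its partial derivatives by $g_i$, $g_{ij}$. It is homogeneous of degree one and smooth away from the origin. Its Hessian at $\xi$ is positive semidefinite with kernel $\R\xi$. The following reduction is standard (cf.\ \cite[Proposition~2.1]{revo}).

\begin{proposition}\label{poisson}
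Let $d\in\{3,4\}$ and $R^{1/2}\le L_0\le R$. There exist $R'\in[R-1,R+1]$, $L\in[1/2,L_0]$ and a smooth function $W$ supported in $1\le|\xi|\le4$ such that
\[
\mathcal{E}(R,\vec v)\ll \frac{R^{d-1+\epsilon}}{L_0}
+\frac{R^{(d-1)/2+\epsilon}}{L^{(d+1)/2}}
\Big|\sum_{\vec k\in\Z^d}W(\vec k/L)\,e\big(R'g(\vec k)+\vec k\cdot\vec v\big)\Big|.
\]
Each derivative of $W$ is bounded in terms of $\B$, and $W$ is invariant under the orthogonal maps that preserve $\B$.
\end{proposition}

\begin{proof}
Put $\delta=R^\epsilon/L_0\le1$. Let $\eta\ge0$ be a smooth radial function of integral $1$, supported in a ball that is centred at the origin and contained in $\B$. By convexity, the characteristic function of $R\B$ lies between the convolutions of $\delta^{-d}\eta(\cdot/\delta)$ with those of $(R-\delta)\B$ and $(R+\delta)\B$. Let $\chi$ be the characteristic function of $\B$. Poisson summation gives, for one of the values $R'=R\pm\delta$,
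\[
\mathcal{E}(R,\vec v)\ll R^{d-1}\delta
+R^d\Big|\sum_{\vec k\ne\vec 0}\widehat\chi(R'\vec k)\,\widehat\eta(\delta\vec k)\,e(-\vec k\cdot\vec v)\Big|.
\]
By stationary phase (\cite{hlawka}, \cite[\S7.7]{Hor}), for $|\xi|\ge1$ we have
\[
\widehat\chi(\xi)=b(\xi)+\overline{b(-\xi)}+O\big(|\xi|^{-(d+3)/2}\big),
\qquad
b(\xi)=\frac{c_d\,e(-g(\xi))}{\mathcal{K}(\xi)^{1/2}|\xi|^{(d+1)/2}},
\]
where $\mathcal{K}(\xi)$ is the curvature at the boundary point with outer normal $\xi/|\xi|$. The error term contributes $O(R^{d-3+\epsilon})$, and the two main terms give conjugate sums.

Choose $\vartheta\in C_0^\infty(1,4)$ such that $\sum_L\vartheta(t/L)=1$ for $t>0$, where $L$ runs over the powers of $2$, and insert this with $t=|\vec k|$. The terms with $L>L_0$ are negligible because $\widehat\eta$ decays rapidly. We keep the largest of the remaining $O(\log R)$ terms and take
$W(\xi)=\vartheta(|\xi|)\,\mathcal{K}(\xi)^{-1/2}|\xi|^{-(d+1)/2}\,\widehat\eta(\delta L\xi)$.
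\end{proof}

For a body of revolution, everything we need about $g$ is contained in a function of one variable. The parameter $\alpha$ below is small for the frequencies close to the equator.

\begin{lemma}\label{support}
Let $\B$ be as in Theorem~\ref{main} and $0<\alpha\le4$. Put $I=[0,16]$ if $\alpha>1/4$, and $I=[1/8,16]$ otherwise. Then
\[
f(u)=\alpha^{-1}\big(g_3(\sqrt u,0,\alpha)-g_3(1,0,0)\big)
\]
is smooth on $I$ and satisfies there, uniformly in $\alpha$,
\begin{equation}\label{adm}
|f'|\asymp1,\qquad f^{(j)}\ll_j1\quad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
If $F(r)$ is smooth and even, so is $F'(r)/r=\int_0^1F''(\theta r)\,d\theta$. Hence $F(\sqrt u)$ is smooth for $u\ge0$, with derivatives controlled by those of $F$. This applies to $g_3(r,0,\alpha)$ and $g_{11}(r,0,\alpha)$. At the point $(\sqrt u,0,\alpha)$, Euler's relations read $\sqrt u\,g_{11}+\alpha g_{13}=0$ and $\sqrt u\,g_{13}+\alpha g_{33}=0$. Therefore
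\[
f'(u)=-\frac{g_{11}(\sqrt u,0,\alpha)}{2\alpha^2}=-\frac{g_{33}(\sqrt u,0,\alpha)}{2u}.
\]
Now $g_{11}>0$ off the first axis and $g_{33}>0$ off the third. Thus \eqref{adm} follows by compactness, from the first expression if $\alpha>1/4$ and from the second if $\alpha\le1/4$.
\end{proof}

\section{Preparation of the phase}

In this section and the next, $I$ is one of the two intervals of Lemma~\ref{support}, $f$ is any function satisfying \eqref{adm} on $I$, and $P$ is a large parameter. Implied constants may depend on those in \eqref{adm}. We put
\[
Z=2f'f'''-3(f'')^2,
\]
which is $2(f')^2$ times the Schwarzian derivative of $f$.

Both $f''$ and $Z$ may have zeros of infinite order. We deal with them by the usual device of local approximation by polynomials.

\begin{lemma}\label{partition}
The interval $I$ is a disjoint union of $O(P^\epsilon)$ intervals $J$ with the following property. Either the length $\ell\le1$ of $J$ is at most $P^{-7}$, or there are numbers $P^{-100}\le\lambda,\zeta\ll1$ such that on the closure of $J$
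\begin{equation}\label{whitney}
f^{(2+j)}\ll\lambda\ell^{-j},\qquad Z^{(j)}\ll\zeta\ell^{-j}\qquad(0\le j\le4),
\end{equation}
and moreover $|f''|\asymp\lambda$ unless $\lambda=P^{-100}$, and $|Z|\asymp\zeta$ unless $\zeta=P^{-100}$.
\end{lemma}

\begin{proof}
Cut $I$ into $O(P^\epsilon)$ pieces of length at most $P^{-\epsilon}$. On each piece, Taylor polynomials $q_1$, $q_2$ of degree $O_\epsilon(1)$ approximate $f''$ and $Z$, together with their first four derivatives, to within $\frac12P^{-100}$.

Mark the real parts of the complex zeros of those $q_i$ that are not constant, and set aside an interval of length $P^{-7}$ centred at each mark. Divide the rest of the piece into $O(\log P)$ intervals $J$, each no longer than its distance to the marks. On such a $J$, every monic linear factor of $q_i$ has modulus at least $\ell$, and this modulus varies by a factor of at most $2$. Hence $q_i^{(j)}\ll\ell^{-j}\min_J|q_i|$ for $j\ge0$. It is enough to take $\lambda=\max(P^{-100},\min_J|q_1|)$ and $\zeta=\max(P^{-100},\min_J|q_2|)$.
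\end{proof}

After differencing, the phase of our sums will be a multiple of
\[
\Phi(x,y,t)=\frac12\int_{-1}^1f\Big(\frac{x}{(y+\theta t)^2}\Big)\,d\theta
\]
with $t$ small, and the $B$-process will replace it by its Legendre transform in $x$. Fix $t$ and $\kappa$, and suppose that $\Phi_{xx}\ne0$. Define $x(y)$ by $\Phi_x=\kappa$, and put
\begin{equation}\label{gamma}
\Gamma(y)=\Phi\big(x(y),y,t\big)-\kappa\,x(y).
\end{equation}
Then $x'=-\Phi_{xy}/\Phi_{xx}$, $\Gamma'=\Phi_y$ and $\Gamma''=\Phi_{yy}+2\Phi_{xy}x'+\Phi_{xx}(x')^2$. On differentiating once more the terms with $x''$ cancel, and we get
\begin{equation}\label{third}
\Gamma'''=V/\Phi_{xx}^3,
\end{equation}
where
\[
V=\Phi_{yyy}\Phi_{xx}^3-3\Phi_{xyy}\Phi_{xy}\Phi_{xx}^2+3\Phi_{xxy}\Phi_{xy}^2\Phi_{xx}-\Phi_{xxx}\Phi_{xy}^3 .
\]

\begin{proposition}\label{phase}
Let $J$ be an interval of Lemma~\ref{partition} with $\ell>P^{-7}$ and $\lambda>P^{-100}$. Suppose that $1\le y\le2$, $0\le t\le\ell/2$, and that $x/(y\pm t)^2$ lie in the closure of $J$. Then, with $u=x/y^2$ and $s=t/y$,
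\[
y^{15}V(x,y,t)=Y(u,s)+O\big(s^2\ell^{-2}(\zeta+s^2\lambda^2)\big),
\]
where
\[
Y(u,s)=4f'(u)^2\big(Z(u)-s^2f''(u)^2\big).
\]
\end{proposition}

\begin{proof}
Since $\Phi(a^2x,ay,at)=\Phi(x,y,t)$, we have $y^{15}V(x,y,t)=V(u,1,s)$. This is an even function of $s$.

We first bound its fourth derivative. Differentiating $2f'f'''=3(f'')^2+Z$ repeatedly and using \eqref{adm} and \eqref{whitney}, we find by induction that
\[
f^{(j)}\ll\lambda^2+\zeta\ell^{3-j}\qquad(3\le j\le7).
\]
Put $E=\min(1,\lambda^2+\zeta\ell^{-4})$. The $t$-derivatives of order at most four of $\Phi_{xxx}$ are $O(E)$, those of $\Phi_{xx}$ and $\Phi_{xxy}$ are $O(\lambda+E)$, and those of the other factors in $V$ are bounded. Each term of $V$ contains either $\Phi_{xxx}$ or two factors taken from $\Phi_{xx}$, $\Phi_{xxy}$. Hence $\partial_t^4V\ll E$, and
\begin{equation}\label{taylor}
V(u,1,s)=V_0(u)+s^2V_2(u)+O\big(s^4(\lambda^2+\zeta\ell^{-4})\big).
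\end{equation}
Here $V_0$ and $V_2$ are universal polynomials in $u,f'(u),\dots,f^{(5)}(u)$. We compute them through \eqref{third}.

If $t=0$, the stationary point is given by $f'(u)=\kappa y^2$. Thus $u'=2\kappa y/f''$ and $\Gamma'=-2\kappa yu$, so that
\[
\Gamma'''=-2\kappa(2u'+yu'')=-\frac{12\kappa^2y}{f''}+\frac{8\kappa^3y^3f'''}{(f'')^3}.
\]
At $y=1$ we have $\kappa=f'$ and $\Phi_{xx}=f''$, and we obtain $V_0=4(f')^2Z$.

Next we compute $V_2$ when $f(u)=a+c/(u-b)$. For this function $Z$, and hence $V_0$, vanishes identically. From
\[
\Phi=f(u)+\frac{t^2}{6y^2}\big(4u^2f''(u)+6uf'(u)\big)+O(t^4)
\]
we get $\Gamma=\Gamma_0+t^2\Gamma_1+O(t^4)$, smoothly in $y$. Here $\Gamma_0'''=0$, and $\Gamma_1$ is the above coefficient of $t^2$ evaluated along $f'(u)=\kappa y^2$. Along this curve $u=b+\rho/y$ for a constant $\rho$, and $f''=-2\kappa y^3/\rho$. Therefore
\[
\Gamma_1=\kappa\Big(u-\frac{4yu^2}{3\rho}\Big)=-\frac{\kappa\rho}{3y}+(\text{an affine function of }y).
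\]
At $y=1$ we have $\rho=-2f'/f''$, so $\Gamma_1'''=2\kappa\rho=-4(f')^2/f''$. By \eqref{third}, $V_2=-4(f'f'')^2$ in this case.

For a general $f$, let $f_0$ be the function of the form $a+c/(u-b)$ that agrees with $f$ to second order at the given point. The derivatives $f'''$, $f^{(4)}$, $f^{(5)}$ are universal polynomials in $f'$, $1/f'$, $f''$, $Z$, $Z'$, $Z''$. Those of $f_0$ are obtained by replacing $Z$, $Z'$, $Z''$ by zero. Hence
\[
V_2=-4(f'f'')^2+O(|Z|+|Z'|+|Z''|)=-4(f'f'')^2+O(\zeta\ell^{-2}).
\]
We substitute this in \eqref{taylor} and recall that $s\le\ell\le1$.
\end{proof}

\section{Estimation of the double sum}

The main theorem rests on the following bound, in which $P$ will be $R^{1/25}$.

\begin{proposition}\label{estimate}
Suppose that
\[
N^2\ll M\ll P^{32},\qquad P^9\ll N\ll\Lambda\ll P^{25},
\]
and put $u(m,w)=mN^2/(Mw^2)$. Let $\beta\in\R$, and let $\varphi$ be a real function such that
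\[
\frac{\partial\varphi}{\partial w}(m,w)=\beta+\Lambda f\big(u(m,w)\big)
\qquad\text{whenever $w>0$ and $u(m,w)\in I$.}
\]
Then
\[
\sum_m\Big|\sum_{\substack{N<n\le2N\\ u(m,n)\in I}}e\big(\varphi(m,n)\big)\Big|\ll MP^{9+\epsilon}.
\]
\end{proposition}

We use five classical facts. Let $F$ be a smooth real function on an interval $\mathcal I$ of length at most $U$, where $U\ge1$, and let $\Sigma=\sum_{m\in\mathcal I}e(F(m))$.
\begin{enumerate}
\item[(a)] If $F'$ is monotonic and $\|F'\|\ge\delta$, then $\Sigma\ll\delta^{-1}$.
\item[(b)] If $|F''|\asymp\Delta$, then $\Sigma\ll U\Delta^{1/2}+\Delta^{-1/2}$.
\item[(c)] If $|F'''|\asymp\Delta$, then $\Sigma\ll U\Delta^{1/6}+U^{1/2}\Delta^{-1/6}$.
\item[(d)] If $|F''|\asymp\Delta$, $F'''\ll\Delta/U$ and $F^{(4)}\ll\Delta/U^2$, then
\[
\Sigma=e(\pm\tfrac18)\sum_{\mu\in F'(\mathcal I)\cap\Z}\frac{e(F(m_\mu)-\mu m_\mu)}{|F''(m_\mu)|^{1/2}}
+O\big(\Delta^{-1/2}+\log(2+U\Delta)\big),
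\]
where $F'(m_\mu)=\mu$ and the sign is that of $F''$.
\item[(e)] If $|F''|\asymp\Delta$, then the number of $(m,n)\in\Z^2$ with $m\in\mathcal I$ and $|n-F(m)|\le\delta$ is $O(U\delta+U\Delta^{1/3}+\Delta^{-1/2})$.
\end{enumerate}
For (a), (b) and (d) see Theorems~2.1, 2.2 and Lemma~3.6 of \cite{GrKo}, and for (c) see \cite[Theorem~5.11]{Tit}. Statement (e) is trivial unless $\delta'=\max(\delta,\Delta^{1/3})$ is small. In that case it follows from (b) on majorizing the condition $\|F(m)\|\le\delta'$ by a Fej\'er kernel.

\

Fix an interval $J$ of Lemma~\ref{partition} with $\ell>P^{-7}$. For $1\le h<NP^{-2}$ define
\[
C(h)=\sum_{N<n\le2N-h}\ \sum_{m\in\mathcal I_{n,h}}e\big(\psi(m)\big),
\qquad
\psi(m)=\Lambda\int_n^{n+h}f\big(u(m,w)\big)\,dw .
\]
Here $\mathcal I_{n,h}$ is the interval of real $m$ for which $u(m,n)$ and $u(m,n+h)$ both lie in $J$. Its length is $O(\ell M)$. In the next two lemmas $h$ is further restricted to $H\le h<2H$, with $1\le H\le NP^{-2}$, and we write
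\[
\tau=H/N,\qquad T=\Lambda H,\qquad K=T/M .
\]
The hypotheses give
\begin{equation}\label{sizes}
N\ll P^{16},\qquad H\ll P^{14},\qquad \tau\le P^{-2},\qquad H^2\ll T\ll\tau NP^{25}.
\end{equation}
Differentiating under the integral sign, we have on $\mathcal I_{n,h}$
\begin{equation}\label{psider}
|\psi'|\asymp K,\qquad \psi^{(2+j)}\ll\lambda TM^{-2}(\ell M)^{-j}\quad(j=0,1,2).
\end{equation}
Moreover $|\psi''|\asymp\lambda TM^{-2}$ if $\lambda>P^{-100}$.

The first estimate exploits only the oscillation in $m$. It suffices when $\lambda$, $\ell$ or $H$ is small.

\begin{lemma}\label{first}
We have
\[
\sum_h|C(h)|\ll NH\ell(\lambda T)^{1/2}+MP^{16+\epsilon}.
\]
\end{lemma}

\begin{proof}
Fix $u_0\in J$ and put $A=\Lambda N^2f'(u_0)/M$. Since $f'=f'(u_0)+O(\lambda\ell)$ on $J$,
\[
\psi'(m)=\omega+O(\lambda\ell K)
\qquad\text{with}\quad
\omega=\frac{Ah}{n(n+h)},\quad|\omega|\asymp K .
\]
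We claim that
\begin{equation}\label{inner}
\sum_{m\in\mathcal I_{n,h}}e\big(\psi(m)\big)\ll\ell(\lambda T)^{1/2}+\min\big(M,(M/\|\omega\|)^{1/2}\big).
\end{equation}
If $\lambda T\le1$, then $\psi(m)-\omega m$ has total variation $O(1)$, and the sum is $O(\min(M,\|\omega\|^{-1}))$. If $\lambda T>1$, then $\lambda>P^{-100}$ and $\psi'$ is monotonic. In this case (a) gives the same bound, provided that $\|\omega\|$ exceeds a large multiple of $\lambda\ell K$. Otherwise we apply (b) and note that
\[
M(\lambda T)^{-1/2}=\big(M/(\lambda K)\big)^{1/2}\ll(M/\|\omega\|)^{1/2}.
\]
This proves \eqref{inner}.

It remains to sum the last term of \eqref{inner} over $n$ and $h$. The pairs with $|\omega|\le1/2$ contribute $O(NHMT^{-1/2})=O(MN)$, by \eqref{sizes}. If there are other pairs, then $K\gg1$, and the integer $\mu$ nearest to $\omega$ has the sign of $A$ and satisfies $|\mu|\asymp K$. Let $\mathcal R(\delta)$ be the number of these pairs with $\|\omega\|\le\delta$. We bound it in two ways.

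First we fix $h$, as in \cite{ChPa}. The nonzero integer $\mu n(n+h)$ lies within $4N^2\delta$ of $Ah$ and is divisible by $n$. By the divisor bound,
\[
\mathcal R(\delta)\ll P^\epsilon H(1+N^2\delta).
\]
Next we fix $\mu$ and put $B=A/\mu\asymp N^2/H$. Then $n(n+h)=Bh+O(N^2\delta/K)$, whence
\[
n=\nu(h)+O(N\delta/K)
\qquad\text{with}\quad
\nu(h)=(h^2/4+Bh)^{1/2}-h/2 .
\]
We have $-\nu''(h)=\frac14B^2(h^2/4+Bh)^{-3/2}\asymp N/H^2$, and $HN^{-1/2}\le(NH)^{1/3}$. Applying (e) and summing over $\mu$, we get
\[
\mathcal R(\delta)\ll NH\delta+K(NH)^{1/3}.
\]

The smaller of $HN^2\delta$ and $K(NH)^{1/3}$ is at most their geometric mean. Hence
\[
\mathcal R(\delta)\ll NH\delta+P^\epsilon\big(H+N^{7/6}H^{2/3}(K\delta)^{1/2}\big).
\]
We multiply by $(M/\delta)^{1/2}$ and sum over dyadic $\delta\in[1/M,1]$. The result is
\[
\ll P^\epsilon\big(NHM^{1/2}+MH+N^{7/6}H^{2/3}T^{1/2}\big).
\]
The first two terms are $O(MP^{14})$. By \eqref{sizes}, the third is
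\[
\ll(NH)^{7/6}P^{25/2}\le N^{7/3}P^{25/2-7/3}\ll N^2P^{31/2}\ll MP^{31/2}. \qedhere
\]
\end{proof}

When Lemma~\ref{first} falls short, the oscillation in $n$ recovers the loss.

\begin{lemma}\label{second}
Define $\sigma$ by $NH\ell(\lambda T)^{1/2}=\sigma MP^{16}$. If $\sigma$ exceeds a sufficiently large constant, then
\[
\sum_h|C(h)|\ll MP^{16}.
\]
\end{lemma}

\begin{proof}
\emph{Sizes of the parameters.} From $NH\ll\tau M$ and \eqref{sizes},
\begin{equation}\label{sigma}
1\le\sigma\ll\tau\ell(\lambda T)^{1/2}P^{-16}\ll\tau^{3/2}\ell\lambda^{1/2}P^{9/2}\le\ell\lambda^{1/2}P^{3/2}.
\end{equation}
It follows that
\begin{equation}\label{lower}
\sigma\ll P^{3/2},\quad \ell\gg P^{-3/2},\quad \ell\lambda\gg P^{-3},\quad\tau\gg P^{-3},\quad\lambda T\gg P^{36}.
\end{equation}
In particular $|f''|\asymp\lambda$ on $J$, and $H\gg P^{11}$. We also have
\begin{equation}\label{room}
\frac{\sigma\tau^2}{\ell^2}\ll\frac{\tau^{7/2}P^{9/2}}{\ell}\ll P^{-1},
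\qquad
\frac{\lambda\ell K}{\sigma}=\frac{(\lambda T)^{1/2}P^{16}}{NH}\gg P^4 .
\end{equation}

\emph{The $B$-process.} With $x=m/M$, $y=(n+h/2)/N$ and $t=h/(2N)$, we have $\psi(m)=\Lambda h\,\Phi(x,y,t)$. By \eqref{psider} we may apply (d) to the sum over $m$. The error terms add up to
\[
\ll NH\big(M(\lambda T)^{-1/2}+\log P\big)\ll MP^{12}.
\]
The main terms form a sum over triples $(h,\mu,n)$, with $|\mu|\asymp K$, of
\begin{equation}\label{term}
M\,|\Lambda h\,\Phi_{xx}|^{-1/2}\,e\big(\Lambda h\,\Gamma(y)\big).
\end{equation}
Here $\Gamma$ is given by \eqref{gamma} with $\kappa=\mu M/(\Lambda h)$, and $\Phi_{xx}$ is evaluated at the stationary point $x(y)$. Each term is $O(M(\lambda T)^{-1/2})$.

Fix $h$ and $\mu$, and let $u_1<u_2$ be the endpoints of $J$. The variable $x$ runs from $u_1(y+t)^2$ to $u_2(y-t)^2$, and $\Phi_x$ is monotonic in $x$. At each of the two ends, $\Phi_x$ is a function of $y$ with derivative $-2f'(u_i)y^{-3}+O(\tau)$, so it is monotonic in $y$. Hence the $y\in[1,2]$ for which a stationary point exists form an interval.

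On this interval put $u=x(y)/y^2$. Differentiating $\Phi_x=\kappa$, we get
\[
y^2\Phi_{xx}\frac{du}{dy}=-\Phi_{xy}-2uy\,\Phi_{xx}=2f'(u)y^{-3}+O(\tau).
\]
Thus $|du/dy|\asymp\lambda^{-1}$, and the interval has length $O(\lambda\ell)$. On it $|\Phi_{xx}|\asymp\lambda$, and the derivative of $\Phi_{xx}$ is $\Phi_{xxx}x'+\Phi_{xxy}\ll\ell^{-1}$. Consequently the amplitude in \eqref{term} has total variation $O(M(\lambda T)^{-1/2})$.

\emph{Blocks.} Divide $J$ into $\lceil\sigma\rceil$ equal subintervals $J'$. Given $h$, $\mu$ and $J'$, call the set of $n$ with $u\in J'$ a block. It consists of consecutive integers and has length $O(N_0)$, where $N_0=\lambda\ell N/\sigma\gg1$. There are $O(\sigma HK)$ blocks, and
\begin{equation}\label{count}
\sigma HK\cdot N_0\cdot M(\lambda T)^{-1/2}=NH\ell(\lambda T)^{1/2}=\sigma MP^{16}.
\end{equation}
So we have to save a factor $\sigma$ over the trivial bound.

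Put $\Theta=\zeta+\tau^2\lambda^2$ and $s=t/y=h/(2n+h)\asymp\tau$. By \eqref{whitney}, the function $Y$ of Proposition~\ref{phase} satisfies
\begin{equation}\label{Yder}
\partial_uY\ll\Theta/\ell,\qquad\partial_sY\ll\Theta/\tau .
\end{equation}
Along the real interval spanned by a block, $u$ varies by at most $\ell/\sigma$ and $s$ by $O(\tau/\sigma)$. Let $Y_0$ be the value of $Y$ at the first point of the block. By Proposition~\ref{phase} and \eqref{room}, both $Y$ and $y^{15}V$ equal $Y_0+O(\Theta/\sigma)$ on that interval. We call the block regular if $|Y_0|\ge c\,\Theta/\sigma$, where $c$ is a large constant, and singular otherwise.

\emph{Regular blocks.} On a regular block $|V|\asymp v:=|Y_0|$, and $\tau^2\lambda^2/\sigma\ll v\ll1$. By \eqref{third}, the third derivative of $\Lambda h\,\Gamma$ with respect to $n$ has size $Tv(\lambda N)^{-3}$. By (c), the sum of $e(\Lambda h\,\Gamma)$ over any subinterval of the block is
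\[
\ll N_0\Big(T^{1/6}(\lambda N)^{-1/2}+(\sigma/\ell)^{1/2}(Tv)^{-1/6}\Big).
\]
Both terms in the bracket are $O(1/\sigma)$. For the first, \eqref{sigma} and \eqref{sizes} give
\[
\sigma T^{1/6}(\lambda N)^{-1/2}\ll\tau T^{2/3}N^{-1/2}P^{-16}\ll P^{-18}P^{46/3}N^{1/6}\ll1 .
\]
For the second we need $\sigma^9\ll\ell^3Tv$. By \eqref{sigma} and \eqref{lower},
\[
\ell^3Tv\gg\frac{\ell\lambda}{\sigma}\,\tau^2\ell^2\lambda T\gg\sigma P^{29}\gg\sigma^9 .
\]
Partial summation and \eqref{count} now show that the regular blocks contribute $O(MP^{16})$.

\emph{Singular blocks.} Fix $J'$ and a point $u'\in J'$. By \eqref{Yder}, every triple in a singular block belonging to $J'$ satisfies
\begin{equation}\label{singular}
Z(u')-s^2f''(u')^2\ll(\zeta+\tau^2\lambda^2)/\sigma .
\end{equation}
If there is such a triple, then $\zeta\ll\tau^2\lambda^2$. This is clear from \eqref{lower} when $\zeta=P^{-100}$. Otherwise it follows from \eqref{singular}, because $|Z(u')|\asymp\zeta$ and $\sigma$ is large.

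Hence \eqref{singular} confines $s$ to an interval of length $O(\tau/\sigma)$ that depends only on $J'$. For each $n$ this leaves $O(1+H/\sigma)=O(H/\sigma)$ values of $h$. For each pair $(n,h)$, the condition $u\in J'$ restricts $m_\mu$ to an interval of length $O(\ell M/\sigma)$. By \eqref{psider} and \eqref{room}, this leaves $O(\lambda\ell K/\sigma)$ values of $\mu$. Summing over $J'$, we find that the singular blocks contain $O(NH\lambda\ell K/\sigma)$ triples. Their contribution is trivially
\[
\ll\frac{NH\lambda\ell K}{\sigma}\cdot\frac{M}{(\lambda T)^{1/2}}=MP^{16}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}]
Let $S_J$ be the sum in the statement with $I$ replaced by an interval $J$ of Lemma~\ref{partition}. It suffices to show that $S_J\ll MP^{9+\epsilon}$. If $\ell\le P^{-7}$, counting terms gives $S_J\ll N(1+\ell M)\ll MP^9$.

Suppose that $\ell>P^{-7}$. We apply Cauchy's inequality to the sum over $m$, which has $O(M)$ terms. Then we apply van der Corput's inequality \cite[Lemma~2.5]{GrKo} to the sum over $n$, with $\lceil NP^{-2}\rceil$ shifts, and sum over $m$ before taking absolute values. Since $\varphi(m,n+h)-\varphi(m,n)=\beta h+\psi(m)$ for $m\in\mathcal I_{n,h}$, we obtain
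\[
S_J^2\ll MP^2\Big(MN+\sum_{1\le h<NP^{-2}}|C(h)|\Big).
\]
Each dyadic range of $h$ contributes $O(MP^{16+\epsilon})$ to the last sum, by Lemma~\ref{first} if $\sigma$ is bounded and by Lemma~\ref{second} otherwise. As $N\ll P^{16}$, we conclude that $S_J^2\ll M^2P^{18+\epsilon}$.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $P=R^{1/25}$ and apply Proposition~\ref{poisson} with $L_0=P^{16}$. Since $R^2P^{-16}=RP^9=R^{34/25}$, we have to prove that
\begin{equation}\label{goal}
\sum_{\vec k\in\Z^3}W(\vec k/L)\,e\big(R'g(\vec k)+\vec k\cdot\vec v\big)\ll L^2P^{9+\epsilon}
\qquad\text{for } L\le P^{16}.
\end{equation}
The terms with $|k_3|\le P^9$ satisfy this bound trivially. After reflecting $\B$ in the horizontal plane if necessary, it is enough to treat a range $N<k_3\le2N$ with $P^9\le N\le4L$. By rotational symmetry, this part of the sum equals
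\[
\sum_{m\ge0}a_m\sum_{N<n\le2N}W\Big(\frac{\sqrt m}{L},0,\frac nL\Big)\,e\big(R'g(\sqrt m,0,n)+nv_3\big),
\]
where
\[
a_m=\sum_{k_1^2+k_2^2=m}e(k_1v_1+k_2v_2)\ll(m+1)^\epsilon .
\]

Take $M=L^2$, $\alpha=N/L$ and $\Lambda=R'\alpha$, and let $I$ and $f$ be as in Lemma~\ref{support}. These parameters satisfy the hypotheses of Proposition~\ref{estimate}. On the support of $W$ we have $L^2\le m+n^2\le16L^2$, so $u(m,n)\le16$. If $\alpha\le1/4$, then also $m\ge3L^2/4$ and $u(m,n)\ge3/16$. Thus the condition $u(m,n)\in I$ can be added without changing the sum.

We now write $W(r,0,t)=\int\widetilde W(r,\theta)e(\theta t)\,d\theta$, where $\widetilde W(r,\theta)\ll(1+|\theta|)^{-2}$ uniformly in $r$. The sum is then
\[
\ll P^\epsilon\sup_\theta\sum_m\Big|\sum_{\substack{N<n\le2N\\ u(m,n)\in I}}e\big(\varphi(m,n)\big)\Big|,
\]
with $\varphi(m,w)=R'g(\sqrt m,0,w)+(v_3+\theta/L)w$. Since $g_3$ is homogeneous of degree zero,
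\[
R'g_3(\sqrt m,0,w)=R'g_3\big(\sqrt{u(m,w)},0,\alpha\big)=R'g_3(1,0,0)+\Lambda f\big(u(m,w)\big).
\]
Hence Proposition~\ref{estimate} applies and gives \eqref{goal}.
\end{proof}

\section{Two extensions}

The only property of the form $k_1^2+k_2^2$ that we have used is that it takes integer values with small multiplicity (cf.\ \cite[\S6]{revo}). Together with the uniformity in $\vec v$, this allows us to tilt the axis.

\begin{theorem}
The conclusion of Theorem~\ref{main} holds for every smooth convex body of revolution whose axis is parallel to a nonzero vector of $\Z^3$.
\end{theorem}

\begin{proof}
Choose pairwise orthogonal nonzero vectors $\vec a_1,\vec a_2,\vec a_3\in\Z^3$, with $\vec a_3$ parallel to the axis, and put $d_i=|\vec a_i|^2$. As $\Z^3$ is a finite union of translates of the lattice that they generate, it suffices to prove the bound for this lattice, uniformly in translations.

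We move the axis to the $z$-axis by a rigid motion and then rescale the horizontal and vertical directions separately. The body remains a smooth convex body of revolution, and we can arrange that the lattice becomes $d_2^{-1/2}\Z\times d_1^{-1/2}\Z\times\Z$. Proposition~\ref{poisson} holds with the sum taken over the dual lattice, whose points are $(d_2^{1/2}k_1,d_1^{1/2}k_2,k_3)$. In \S5 the coefficient $a_m$ becomes a sum over the solutions of $d_2k_1^2+d_1k_2^2=m$, which is still $O((m+1)^\epsilon)$. Nothing else changes.
\end{proof}

In dimension four the conjectured exponent for a smooth convex body is $2$, and the general bound of \cite{guo} is $61/26$. If there are two independent rotations, we can merge the frequencies in two pairs, and this is enough to prove the conjecture.

\begin{theorem}
Let $\B\subset\R^4$ be a smooth convex body invariant under the rotations of the $(x_1,x_2)$-plane and under those of the $(x_3,x_4)$-plane. Then, uniformly in $\vec v\in\R^4$,
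\[
\mathcal{E}(R,\vec v)=O\big(R^{2+\epsilon}\big)\qquad\text{for every}\quad\epsilon>0.
\]
\end{theorem}

The ball shows that the exponent cannot be reduced, because an odd number $n$ has at least $8n$ representations as a sum of four squares.

\begin{proof}
We use Proposition~\ref{poisson} with $L_0=R$, and put $T=R'L$ and $x_m=m/L^2$. It suffices to show that the exponential sum there is $O(T^{1/2}L^{2+\epsilon})$. By symmetry it has the form
\[
\sum_{0\le m,n\le16L^2}a_mb_n\,w(x_m,x_n)\,e\big(T\phi(x_m,x_n)\big),
\qquad a_m,b_n\ll L^\epsilon,
\]
where $\phi(x,y)=g(\sqrt x,0,\sqrt y,0)$ and $w(x,y)=W(\sqrt x,0,\sqrt y,0)$. As in Lemma~\ref{support}, these functions are smooth for $x,y\ge0$ with $(x,y)\ne(0,0)$, and
\[
\phi_{xy}=-\frac{g_{11}}{4y}=-\frac{g_{33}}{4x}\ne0 .
\]
We extend them a little beyond the axes, with uniform bounds, so that $w$ has compact support and $|\phi_{xy}|\gg1$ on it.

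The rest of the argument is a variant of the double large sieve \cite{BoIw}. For $p\in L^2(\R)$ let $F(x)=\int w(x,y)e(T\phi(x,y))p(y)\,dy$. Since $\phi_{xy}\ne0$, H\"ormander's theorem \cite[Theorem~1.1]{Hor2} gives $\|F\|_2\ll T^{-1/2}\|p\|_2$. The same bound holds for $F'/T$, which has the same form. The points $x_m$ are separated by $L^{-2}\gg T^{-1}$, so the Sobolev--Gallagher inequality yields
\begin{equation}\label{gallagher}
\sum_m|F(x_m)|^2\ll T\|F\|_2^2+T^{-1}\|F'\|_2^2\ll\|p\|_2^2 .
\end{equation}
By duality, the function $G(y)=\sum_ma_mw(x_m,y)e(T\phi(x_m,y))$ satisfies $\|G\|_2^2\ll\sum|a_m|^2$, and so does $G'/T$. The first inequality in \eqref{gallagher}, applied to $G$, gives $\sum_n|G(x_n)|^2\ll TL^{2+\epsilon}$. Cauchy's inequality in $n$ completes the proof.
\end{proof}

\begin{thebibliography}{IKKN06}

\bibitem[BI86]{BoIw}
E.~Bombieri and H.~Iwaniec.
\newblock On the order of $\zeta(\frac12+it)$.
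\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 13:449--472, 1986.

\bibitem[BK26]{BeKe}
C.~Bellotti and B.~Kerr.
\newblock On the Gauss sphere problem.
\newblock arXiv:2610.29636, 2026.

\bibitem[Cha98]{revo}
F.~Chamizo.
\newblock Lattice points in bodies of revolution.
\newblock {\em Acta Arith.}, 85(3):265--277, 1998.

\bibitem[Che63]{chen}
J.-R. Chen.
\newblock Improvement on the asymptotic formulas for the number of lattice points in a region of the three dimensions (II).
\newblock {\em Sci. Sinica}, 12:751--764, 1963.

\bibitem[CI95]{ChIw}
F.~Chamizo and H.~Iwaniec.
\newblock On the sphere problem.
\newblock {\em Rev. Mat. Iberoamericana}, 11(2):417--429, 1995.

\bibitem[CP17]{ChPa}
F.~Chamizo and C.~Pastor.
\newblock Lattice points in bodies of revolution II.
\newblock arXiv:1709.08593, 2017.

\bibitem[GK91]{GrKo}
S.~W. Graham and G.~Kolesnik.
\newblock {\em Van der Corput's method of exponential sums}.
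\newblock Cambridge University Press, 1991.

\bibitem[Guo12]{guo}
J.~Guo.
\newblock On lattice points in large convex bodies.
\newblock {\em Acta Arith.}, 151(1):83--108, 2012.

\bibitem[HB99]{HB}
D.~R. Heath-Brown.
\newblock Lattice points in the sphere.
\newblock In {\em Number theory in progress, Vol. 2}, pages 883--892. de Gruyter, 1999.

\bibitem[Hla50]{hlawka}
E.~Hlawka.
\newblock \"Uber Integrale auf konvexen K\"orpern. I.
\newblock {\em Monatsh. Math.}, 54:1--36, 1950.

\bibitem[H\"or73]{Hor2}
L.~H\"ormander.
\newblock Oscillatory integrals and multipliers on $FL^p$.
\newblock {\em Ark. Mat.}, 11:1--11, 1973.

\bibitem[H\"or83]{Hor}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, 1983.

\bibitem[IKKN06]{IKKN}
A.~Ivi\'c, E.~Kr\"atzel, M.~K\"uhleitner, and W.~G. Nowak.
\newblock Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic.
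\newblock In {\em Elementare und analytische Zahlentheorie}, pages 89--128. Franz Steiner Verlag, 2006.

\bibitem[KN06]{KrNo}
E.~Kr\"atzel and W.~G. Nowak.
\newblock Eine effektive Absch\"atzung f\"ur die Gitter-Diskrepanz von Rotationsellipsoiden.
\newblock arXiv:math/0603292, 2006.

\bibitem[Tit86]{Tit}
E.~C. Titchmarsh.
\newblock {\em The theory of the Riemann zeta-function}.
\newblock Oxford University Press, second edition, 1986.

\bibitem[Vin63]{vino}
I.~M. Vinogradov.
\newblock On the number of integer points in a sphere.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 27:957--968, 1963.

\end{thebibliography}

\end{document}
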